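\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\seq}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\title[Rigid rank $2$ bundles on non-K\"ahler surfaces]{Rigid rank $2$ bundles on non-K\"ahler surfaces:\\ a corrected list with a short proof}
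\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhnel has given a list of the non-K\"ahler surfaces that can carry a rigid holomorphic rank $2$ bundle. We show that this list is false as stated, and give a short proof of a corrected one. In algebraic dimension zero we recover the original assertion and sharpen it. In algebraic dimension one, where the errors lie, we determine exactly which surfaces occur.
\end{abstract}

\maketitle

\section{Motivation}

A holomorphic vector bundle is rigid if it cannot be deformed while its determinant is kept fixed. On a non-K\"ahler surface such a bundle must have discriminant zero, the smallest possible value, so one can hope to list the surfaces that carry one.

The main theorem of K\"uhnel \cite[Thm.~2.1]{Ku} offers such a list in rank $2$. It asserts that existence depends only on the minimal model, and that the minimal model must be one of the following:
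\begin{itemize}
\item an Inoue surface;
\item a class VII surface with $b_2\ge4$, or with $b_2=3$ and no cycle;
\item a primary Kodaira surface whose base is isogenous to the dual fibre.
\end{itemize}
It also asserts that all rigid rank $2$ bundles are non-filtrable, except for the canonical extension on an Inoue surface.

\emph{This statement is false, so it cannot be proved at full strength.} Let $\pi:X\to B$ be any primary Kodaira surface, and $\cF$ a stable bundle of rank $2$ and degree $1$ on the elliptic curve $B$. The bundle $\ad\cF$ of trace-free endomorphisms has degree $0$ and no sections, hence no cohomology. Since $\pi_*\cO_X\cong R^1\pi_*\cO_X\cong\cO_B$, the Leray sequence gives $H^1(\ad\pi^*\cF)=0$. Thus $\pi^*\cF$ is rigid. Yet it is filtrable, and no isogeny was assumed.

Our purpose is to repair the list and to prove it by simpler means.

\section{Results}

All surfaces are compact and connected. As in \cite{Ku}, an \emph{Inoue surface} is a surface with $b_2=0$ containing no curve. Its \emph{canonical extension} is the non-split extension of $\cO_X$ by $K_X$. A \emph{cycle} is a smooth elliptic curve or a cycle of rational curves, a nodal rational curve included.

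\begin{thm}\label{result}
Let $X$ be a non-K\"ahler surface. Up to twisting by line bundles, its rigid rank $2$ bundles are exactly the pullbacks of those on its minimal model. If there are any, one of the following cases holds.

\begin{center}\upshape\small
\begin{tabular}{|c|c|l|l|}
\hline
\bf case&$a(X)$&\bf minimal model&\bf rigid bundles\\
\hline
1&$0$&Inoue&canonical extension\\
&&&or non-filtrable\\
\hline
2&$0$&class VII, $b_2\ge3$, no cycle&non-filtrable\\
\hline
3&$1$&elliptic over a curve&filtrable, unless the base is\\
&&of genus $1$&isogenous to the dual fibre\\
\hline
4&$1$&elliptic over $\PP^1$ with at least&filtrable\\
&&three multiple fibres&\\
\hline
\end{tabular}
\end{center}

\noindent Conversely, every surface in cases 1, 3 and 4 carries a filtrable rigid rank $2$ bundle.
\end{thm}

Let us compare the two lists. The reduction to minimal models is unchanged. For $a(X)=0$ we obtain K\"uhnel's assertion in full, and in addition surfaces with a cycle are excluded when $b_2\ge4$. His entry on Kodaira surfaces survives as a statement about non-filtrable bundles on surfaces with $\kappa=0$, because the minimal surfaces with $\kappa=0$ in case 3 are the primary Kodaira surfaces. The filtrable bundles of cases 3 and 4 are missing from his list, as are the non-filtrable bundles of Example \ref{exnf} when $\kappa=1$.

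Teleman proved that minimal class VII surfaces with $b_2=1,2$ have a cycle \cite{Te1,Te2}. As in \cite{Ku}, this serves only to write $b_2\ge3$ rather than $b_2>0$. The recent preprints \cite{OAI,Li} present a proof of the global spherical shell conjecture, which would make case 2 empty. We do not use them.

Two observations shorten the proof. First, a section of a twist of $\cE$ over a cycle must extend to $X$ if $\cE$ is non-filtrable and numerically trivial, which is absurd (Lemma \ref{cycle}). This applies to class VII surfaces and to elliptic surfaces alike. Second, on an elliptic surface rigidity forces $\pi_*\ad\cE$ to have no cohomology, and its trace form then bounds the genus of the base. We need neither the spectral curves, graph map and Prym varieties of \cite{BM1,BM2}, nor Nakamura's classification theorems \cite{Na}, nor the classification of simple filtrable bundles in \cite{Br}, all of which enter in \cite{Ku}.

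\section{Introduction}

From now on $X$ is a non-K\"ahler surface and $K=K_X$. We take the following from the classification of surfaces \cite{BHPV}. One has $\chi(\cO_X)=0$. The intersection form on $\NS(X)$ is negative semidefinite, so a class of square zero is orthogonal to all of $\NS(X)$. Either $a(X)=1$ and $X$ is elliptic, or $a(X)=0$ and $X$ is of class VII. In class VII all plurigenera vanish, $b_1=h^1(\cO_X)=1$, $K^2=-b_2$, $\NS(X)=H^2(X,\ZZ)$, and the intersection form is negative definite.

By Atiyah \cite{At}, a rank $2$ bundle of degree $0$ on an elliptic curve is a sum of two line bundles or an extension of a line bundle by itself. In particular it has a non-zero trace-free endomorphism, and a subbundle of rank $1$ and degree $\ge0$.

\begin{defn}
A vector bundle $\cE$ on $X$ is \emph{rigid} if every deformation of $\cE$ over a germ of a manifold which induces the trivial deformation of $\det\cE$ is itself trivial. A rank $2$ bundle $\cE$ is \emph{filtrable} if it has a coherent subsheaf of rank $1$, that is, if $H^0(\cE\otimes\cL)\ne0$ for some line bundle $\cL$.
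\end{defn}

Both properties are invariant under twisting. We call a sheaf \emph{acyclic} if all its cohomology, including $H^0$, vanishes. In rank $2$ we have $\cE^\vee\cong\cE\otimes(\det\cE)^{-1}$, so Serre duality gives
\begin{equation}\label{nf}
\cE\text{ non-filtrable}\ \Longrightarrow\ H^0(\cE\otimes\cL)=H^2(\cE\otimes\cL)=0\text{ for all }\cL\in\Pic(X).
\end{equation}

For a bundle $\cG$ of rank $r$ we normalise the discriminant as
$$\delta(\cG)=2rc_2-(r-1)c_1^2=c_1^2-2r\ch_2 .$$
The inequality of B\u anic\u a and Le Potier \cite{BL} states that $\delta(\cG)\ge0$ for every holomorphic vector bundle on a non-algebraic surface. Our starting point is the same as in \cite{Ku}.

\begin{prop}\label{basic}
Let $\cE$ have rank $2$. If $H^1(\ad\cE)=0$, then $\cE$ is rigid. If $\cE$ is rigid, then $H^0(\ad\cE)=0$ and $\delta(\cE)=0$.
\end{prop}

\begin{proof}
The semi-universal deformation of $\cE$ with fixed determinant is parametrised by the zero locus of a holomorphic germ $H^1(\ad\cE)\to H^2(\ad\cE)$, see \cite{FM}. This gives the first claim.

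If $h^1(\ad\cE)>h^2(\ad\cE)$, the zero locus contains an arc $t\mapsto t^kv+\cdots$ with $v\ne0$. Modulo $t^{k+1}$, the induced family is $\cE$ reglued by $1+t^kv_{ij}$, where the cocycle $(v_{ij})$ represents $v$. This family is not trivial, since the terms of order $k$ of a trivialisation would make $(v_{ij})$ a coboundary. So for rigid $\cE$, Riemann--Roch gives
$$0\ge h^1(\ad\cE)-h^2(\ad\cE)=h^0(\ad\cE)+\delta(\cE),$$
and both summands on the right are non-negative.
\end{proof}

The next lemma serves for exceptional curves as well as for cycles. K\"uhnel treats $(-1)$-curves by an elementary modification; we combine this with Bogomolov's device of passing to symmetric powers.

\begin{lemma}\label{rational}
Let $\cE$ have rank $2$ and $\delta(\cE)=0$. For every smooth rational curve $R\subset X$ we have $\cE|_R\cong\cO_R(a)^{\oplus2}$ for some $a$.
\end{lemma}

\begin{proof}
Write $\cE|_R=\cO_R(a)\oplus\cO_R(b)$ with $a\ge b$. As $\delta(\cE)=0$, the splitting principle gives $\ch(S^n\cE)=(n+1)e^{nc_1(\cE)/2}$, so $\delta(S^n\cE)=0$. The kernel $\cG$ of the surjection $S^n\cE\to\cO_R(nb)$ is locally free of rank $n+1$, with
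$$c_1(\cG)=c_1(S^n\cE)-R,\qquad \ch_2(\cG)=\ch_2(S^n\cE)-nb+\tfrac12R^2 .$$
Since $c_1(S^n\cE)\cdot R=\frac12n(n+1)(a+b)$, we obtain
$$0\le\delta(\cG)=-n\big((n+1)(a-b)+R^2\big).$$
For large $n$ this forces $a=b$.
\end{proof}

\begin{prop}\label{blow}
Let $\sigma:Y\to X$ be the blowup of a point. Every rigid rank $2$ bundle on $Y$ is a twist of a pullback $\sigma^*\cE$. Moreover, $\sigma^*\cE$ is rigid, respectively filtrable, if and only if $\cE$ is.
\end{prop}

\begin{proof}
Let $R$ be the exceptional curve and $(S,0)$ a germ of a manifold. A bundle on $Y\times S$ that is trivial on $R\times\{0\}$ is trivial near this curve. Indeed, the symmetric powers of the conormal bundle $\cO_R(1)\oplus\cO_R^{\dim S}$ have no $H^1$, so a frame extends by the theorem on formal functions. Together with Hartogs' theorem, this shows that pullback is an equivalence between bundles on $X\times S$ and bundles on $Y\times S$ trivial on $R\times\{0\}$. It commutes with determinants.

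With $S$ a point, the first claim now follows from Proposition \ref{basic} and Lemma \ref{rational}, after twisting by $\cO_Y(aR)$. With $S$ arbitrary we get the claim on rigidity. Finally, rank $1$ subsheaves can be pulled back and pushed forward.
\end{proof}

The remaining two lemmas deal with filtrable and non-filtrable bundles respectively.

\begin{lemma}\label{ext}
Consider non-split extensions
\begin{equation}\label{seq}
0\seq\cN\seq\cE\seq\cO_X\seq0,\qquad\cN=K(-D),
\end{equation}
where $D\ge0$ is a divisor.
\begin{enumerate}
\item Every filtrable rigid rank $2$ bundle is a twist of such an extension, with $K\cdot D=K^2$.
\item If $H^0(K)=0$ and both $\cO_D(D)$ and $\cN^{-1}$ are acyclic, then there is exactly one such bundle $\cE$ for the given $D$, and it is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Saturating a rank $1$ subsheaf and twisting, we get a sequence $0\to\cN\to\cE\to\mathcal I_Z\to0$ with $\cN$ a line bundle and $Z$ finite. From $0=\delta(\cE)=4\,\mathrm{length}(Z)-c_1(\cN)^2$ we obtain $Z=\emptyset$ and $c_1(\cN)^2=0$. Hence $K\cdot\cN=0$ and $\chi(\cN)=0$. As $\cE$ is simple, $H^0(\cN)=0$ and the sequence does not split. Therefore $h^0(K\otimes\cN^{-1})=h^2(\cN)=h^1(\cN)>0$, which provides $D$.

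(2) The maps $H^i(\cO_X)\to H^i(\cO_X(D))$ are bijective, and by duality so are the maps $H^i(\cN)\to H^i(K)$. Thus $\chi(\cN)=0$ and $h^1(\cN)=h^1(\cO_X)=1$, so $\cE$ exists and is unique. These bijections identify the connecting map $H^0(\cO_X(D))\to H^1(K)$ of $\cE(D)$ with that of \eqref{seq}, which is injective. Hence $\cE(D)=\cE^\vee\otimes K$ has no sections, and $H^0(\cE)=H^2(\cE)=0$. Since $\chi(\cE)=0$, the bundle $\cE$ is acyclic. Now $\ad\cE\cong S^2\cE\otimes\cN^{-1}$ sits in an exact sequence
$$0\seq\cE\seq\ad\cE\seq\cN^{-1}\seq0,$$
so it is acyclic too.
\end{proof}

A cycle $C$ has trivial dualising sheaf and $h^0(\cO_C)=h^1(\cO_C)=1$. The following is a variant of Moraru's restriction argument \cite[Prop.~3.1]{Mo}, applied to twists of $\cE$ instead of $\ad\cE$. The idea of testing $\cE$ against $\Pic^0(X)$ goes back to Braam and Hurtubise \cite{BH}.

\begin{lemma}\label{cycle}
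Suppose $X$ has a cycle $C$ for which $H^1(\cO_X)\to H^1(\cO_C)$ is not zero. Then every rank $2$ bundle $\cE$ with $c_1(\cE)$ torsion and $\delta(\cE)=0$ is filtrable.
\end{lemma}

\begin{proof}
There is a $\lambda\in\Pic^0(C)$ such that $\cE|_C\otimes\lambda$ has a section $s\ne0$. For elliptic $C$ this follows from Atiyah's result. If $C$ consists of rational curves, then $\cE$ is trivial on the normalisation of each component by Lemma \ref{rational} (blow up the node first if $C$ is irreducible). So $\cE$ is trivial on the chain obtained by separating the two branches at one node, and $\cE|_C$ is recovered by gluing two fibres with a matrix. An eigenvector of this matrix spans a line subbundle $\lambda^{-1}\subset\cE|_C$ as required.

By hypothesis $\Pic^0(X)\to\Pic^0(C)$ is onto, so $\lambda=\cL|_C$ with $\cL\in\Pic^0(X)$. The rational Chern classes of $\cE\otimes\cL$ vanish, whence
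$$\chi(\cE\otimes\cL(-C))=2\chi(\cO_X(-C))=2\chi(\cO_X)-2\chi(\cO_C)=0 .$$
If $\cE$ were non-filtrable, \eqref{nf} would give $H^1(\cE\otimes\cL(-C))=0$. Then $s$ would extend to a section of $\cE\otimes\cL$, contradicting \eqref{nf}.
\end{proof}

\section{Filtrable rigid bundles in algebraic dimension zero}

\begin{thm}\label{main1}
A minimal non-K\"ahler surface $X$ with $a(X)=0$ has a filtrable rigid rank $2$ bundle if and only if it is an Inoue surface. The bundle is then a twist of the canonical extension.
\end{thm}

\begin{proof}
On an Inoue surface $K^{-1}$ has no sections, because it is non-trivial and there are no curves. Also $h^2(K^{-1})=h^0(K^{\otimes2})=0$ and $\chi(K^{-1})=0$. So $K^{-1}$ is acyclic. Lemma \ref{ext}, in which now $D=0$, shows that the canonical extension is rigid and that, up to twist, it is the only filtrable rigid bundle.

Conversely, let $\cE$ be filtrable and rigid. By adjunction, an irreducible curve $\Gamma$ with $K\cdot\Gamma<0$ would be smooth and rational with $\Gamma^2\in\{0,-1\}$. The value $0$ implies $K\cdot\Gamma=0$, and $-1$ is excluded by minimality. So Lemma \ref{ext}(1) gives $-b_2=K^2=K\cdot D\ge0$, that is, $b_2=0$.

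Suppose that $X$ contains a curve. By Kodaira \cite[Thms.~32 and 34]{Ko}, a class VII surface with $a(X)=b_2=0$ containing a curve is a Hopf surface, and is the quotient of $\CC^2\setminus\{0\}$ by the group generated by two maps
$$(z,w)\mapsto(\alpha z+cw^m,\beta w),\qquad(z,w)\mapsto(\varepsilon z,\eta w),$$
where $m\ge1$ and $c(\alpha-\beta^m)=c(\varepsilon-\eta^m)=0$. The form $dz\wedge dw/(zw)$ is invariant if $c=0$, and $dz\wedge dw/w^{m+1}$ is invariant otherwise. In both cases $K(C)$ embeds in $\cO_X$, where $C$ is the elliptic curve $\{w=0\}$.

We conclude as in \cite[Prop.~3.1]{Mo}. The bundle $(\ad\cE)(-C)$ and its Serre dual $\ad\cE\otimes K(C)$ both embed in $\ad\cE$, so they have no sections. As $\chi((\ad\cE)(-C))=0$, it follows that $H^1((\ad\cE)(-C))=0$, and so $H^0(\ad\cE|_C)=0$. This is impossible, because $\cE|_C$ has degree $0$.
\end{proof}

\section{Non-filtrable bundles on class VII surfaces}

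For $b_2<4$ the next statement is obtained in \cite{Ku} from a congruence. Riemann--Roch removes that restriction. A similar use of it, credited to Buchdahl, underlies the compactness theorem in \cite{Te2}; see also \cite{TT} for surfaces with a cycle.

\begin{prop}\label{chern}
On a class VII surface, every non-filtrable rank $2$ bundle $\cE$ with $\delta(\cE)=0$ has a twist whose first Chern class is torsion.
\end{prop}

\begin{proof}
By Donaldson's theorem \cite{Do}, $H^2(X,\ZZ)/\mathrm{Tors}$ has a basis with $e_i\cdot e_j=-\delta_{ij}$. All coordinates of $K$ are odd, as $K\cdot e_i\equiv e_i^2\pmod 2$. Twisting changes the coordinates of $c_1=c_1(\cE)$ by arbitrary even integers, so we may assume that those of $c_1-K$ are $0$ or $1$. Using \eqref{nf}, $c_2=c_1^2/4$ and $K^2=-b_2$, we find
$$0\ge4\chi(\cE)=c_1^2-2c_1\cdot K=b_2+(c_1-K)^2 .$$
The right hand side counts the coordinates of $c_1-K$ that equal $0$, so there are none. Thus all coordinates of $c_1$ are even, and another twist removes them.
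\end{proof}

\begin{thm}\label{main2}
A minimal non-K\"ahler surface $X$ with $a(X)=0$ that contains a cycle $C$ has no rigid rank $2$ bundle.
\end{thm}

\begin{proof}
A rigid bundle would be non-filtrable by Theorem \ref{main1}. In view of Proposition \ref{chern} and Lemma \ref{cycle}, it suffices to show that $H^1(\cO_X)\to H^1(\cO_C)$ is not zero. This is known (cf.\ \cite{Na}); here is a direct argument.

Suppose the map is zero. As $H^1(C,\ZZ)\to H^1(\cO_C)$ is injective, a generator of $H^1(X,\ZZ)\cong\ZZ$ vanishes on $C$. Its reduction modulo $3$ defines a connected unramified triple cover $Y\to X$, in which the preimage $C'$ of $C$ consists of three disjoint copies of $C$. The surface $Y$ is again non-K\"ahler with $a(Y)=0$, so $h^1(K_Y)=1$. The adjunction sequence
$$0\seq K_Y\seq K_Y(C')\seq\cO_{C'}\seq0$$
gives $h^0(K_Y(C'))\ge2$, contradicting $a(Y)=0$.
\end{proof}

\section{Rigid bundles on non-K\"ahler elliptic surfaces}

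Let $\pi:X\to B$ be a minimal non-K\"ahler elliptic surface and $g$ the genus of $B$. We recall its structure from \cite{BHPV}, \cite{Br} and \cite[\S2]{BM1}. Every curve lies in fibres. The smooth fibres are copies of one elliptic curve $T$, with dual $T^\vee=\Pic^0(T)$. The other fibres are multiples $m_1F_1,\dots,m_rF_r$ of smooth elliptic curves, and $\cO_{F_i}(F_i)$ has order $m_i\ge2$. Moreover $R^1\pi_*\cO_X\cong\cO_B$, and
\begin{gather}
K\cong\pi^*K_B\otimes\cO_X\big(\textstyle\sum(m_i-1)F_i\big),\label{can}\\
\NS(X)/\mathrm{Tors}\cong\Hom(\Jac B,T^\vee).\label{ns}
\end{gather}

Let $\cL=\pi^*\cM\otimes\cO_X(\sum a_iF_i)$ with $\cM\in\Pic(B)$ and $0\le a_i<m_i$. The quotient $\cL/\pi^*\cM$ is filtered by the sheaves $\cO_{F_i}(jF_i)$, $0<j\le a_i$, so it is acyclic. Hence the Leray sequence of $\pi^*\cM$ gives exact sequences
\begin{equation}\label{leray}
0\seq H^k(B,\cM)\seq H^k(X,\cL)\seq H^{k-1}(B,\cM)\seq0 .
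\end{equation}

\begin{thm}\label{main3}
The surface $X$ has a rigid rank $2$ bundle if and only if $g=1$, or $g=0$ and $r\ge3$. It then has a filtrable one. If it has a non-filtrable one, then $g=1$ and $B$ is isogenous to $T^\vee$.
\end{thm}

\begin{proof}
Let $\cE$ be rigid and put $\cV=\pi_*\ad\cE$. This is a torsion-free sheaf, hence a vector bundle on $B$. It is not zero, because $\cE$ has degree $0$ on each smooth fibre and so has a non-zero trace-free endomorphism there.

\emph{Step 1: $\cV$ is acyclic.} We know that $H^0(\cV)=H^0(\ad\cE)=0$. Cover $B$ by two Stein open sets $U,U'$, and represent a class in $H^1(\cV)$ by a section $s$ of $\ad\cE$ over $\pi^{-1}(U\cap U')$. Gluing $\cE|_{\pi^{-1}U}$ to $\cE|_{\pi^{-1}U'}$ by $\exp(ts)$ gives a deformation of $\cE$ with fixed determinant, which must be trivial. Differentiating a trivialisation at $t=0$ shows that $s$ is a coboundary.

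\emph{Step 2: the trace form $(s,s')\mapsto\operatorname{tr}(ss')$ embeds the sheaf $\cV$ in $\cV^\vee$.} If not, the kernel contains a line bundle $\mathcal W$. The corresponding map $\pi^*\mathcal W\otimes\cE\to\cE$ is non-zero and pointwise nilpotent, so its image has rank $1$. Hence $\cE$ is filtrable, and we may assume that it is an extension \eqref{seq}. By \eqref{can}, $\cN=\pi^*\cM\otimes\cO_X(\sum a_iF_i)$ with $0\le a_i<m_i$. Since $H^0(\cM)=H^0(\cN)=0$, sequence \eqref{leray} shows that the extension class comes from $H^1(B,\cM)$ (cf.\ \cite[Prop.~6.3]{Ku}). So $\cE$ is trivial over any disc $U\subset B$ avoiding the multiple fibres. Then $\cV|_U=\mathfrak{sl}_2\otimes\cO_U$ has non-degenerate trace form, a contradiction.

\emph{Step 3: the conditions on $g$ and $r$.} Steps 1 and 2 give
$$(g-1)\rk\cV=\deg\cV\le0,$$
so $g\le1$. If $g=0$ and $r\le2$, then \eqref{can} reads $K\cong\cO_X(-C-C')$ for two reduced fibres $C,C'$. Thus $K(C)$ embeds in $\cO_X$, and the last paragraph of the proof of Theorem \ref{main1} gives a contradiction.

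\emph{Step 4: non-filtrable bundles.} The map $H^1(\cO_X)\to H^0(R^1\pi_*\cO_X)$ is onto and $R^1\pi_*\cO_X$ is trivial. So any smooth fibre satisfies the hypothesis of Lemma \ref{cycle}. If $\cE$ is non-filtrable, $c_1(\cE)$ is therefore not torsion. By \eqref{ns} there is a non-zero homomorphism $\Jac B\to T^\vee$. As $g\le1$, this means that $g=1$ and $B$ is isogenous to $T^\vee$.

\emph{Step 5: existence.} For $g=1$ take $\pi^*\cF$ with $\cF$ stable of rank $2$ and degree $1$. The argument of Section 1 applies without change.

For $g=0$ and $r\ge3$ put $D=\sum_{i>3}(m_i-1)F_i$ and $\cN=K(-D)$. Then $\cO_D(D)=\cO_X(D)/\cO_X$ is acyclic, and
$$\cN^{-1}\cong\pi^*\cO_{\PP^1}(-1)\otimes\cO_X(F_1+F_2+F_3).$$
By \eqref{leray}, $\cN^{-1}$ is acyclic and $H^0(K)=0$. Lemma \ref{ext}(2) now gives a filtrable rigid bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result}]
Proposition \ref{blow} reduces everything to minimal $X$. For $a(X)=1$ apply Theorem \ref{main3}. For $a(X)=0$, Theorem \ref{main1} describes the filtrable rigid bundles. Suppose that such an $X$ has a rigid bundle and is not an Inoue surface. By Theorem \ref{main2} it has no cycle. Then $b_2\ne0$, since otherwise $X$ would be a Hopf surface and contain an elliptic curve, and $b_2\ne1,2$ by \cite{Te1,Te2}.
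\end{proof}

The rest of this section is not needed for the proof.

\begin{ex}
For $r=3$, the bundles over $\PP^1$ in Step 5 are the counterparts of the Auslander bundles on a weighted projective line \cite{KLM}. That case 4 occurs can also be checked by hand. Let $Y=(\CC^2\setminus\{0\})/\langle2\rangle$, let $Q\subset SU(2)$ be the quaternion group, and consider $\cE=(Y\times\CC^2)/Q$ on the Hopf surface $X=Y/Q$. The space $H^1(\cO_Y)$ is spanned by the $Q$-invariant form $\bar\partial\log(|z|^2+|w|^2)$. By Schur's lemma $H^1(\ad\cE)=\mathfrak{sl}_2^{\,Q}=0$, so $\cE$ is rigid.
\end{ex}

\begin{ex}\label{exnf}
Non-filtrable bundles do occur in case 3; for Kodaira surfaces this is \cite[Ex.~6.2]{Ku}. Suppose there is an unramified double cover $T^\vee\to B$, whose involution is translation by $\lambda$. Let $q:Y\to X$ be the induced cover and $\iota$ its involution. Every holomorphic map from the base of $Y$ to $T^\vee$ is induced by a line bundle \cite[Prop.~2.3]{BM1}. So there is an $\cL$ on $Y$ restricting to $\mu$ on the smooth fibre over $\mu\in T^\vee$.

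The line bundle $\cN=\cL\otimes\iota^*\cL^{-1}$ restricts to $\lambda\ne0$ on all smooth fibres. Hence $c_1(\cN)$ is torsion, and neither $\cN$ nor $K_Y\otimes\cN^{-1}$ has sections. Thus $\cN$ is acyclic. For $\cE=q_*\cL$ we have $\cO_X\oplus\ad\cE\cong q_*(\cO_Y\oplus\cN)$. As $h^1(\cO_X)=h^1(\cO_Y)=2$, we get $H^1(\ad\cE)=0$, so $\cE$ is rigid. On a smooth fibre it is a sum of two distinct line bundles, so by the argument of Step 2 it is not filtrable. Multiple fibres are allowed here, and if there are any, then $\kappa(X)=1$.
\end{ex}

\begin{rem}
Our examples escape the arguments of \cite{Ku} at three places. In Corollary 6.4 of that paper, a family $\cE_t$ is declared non-trivial because certain elementary modifications of it vary. But these depend on the chosen filtration, and for $\pi^*\cF$ the filtration moves while the bundle does not. In Corollary 6.5, $\ad\cE$ is taken to have three independent sections on each reduced multiple fibre, which fails when $\cN|_{F_i}$ is non-trivial. Finally, the proofs of Theorems 5.6 and 6.1 overlook elliptic surfaces with $g\le1$ that are neither primary Hopf surfaces nor Kodaira surfaces.
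\end{rem}

\end{document}
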